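# Differential independence of Riemann–Wirtinger integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the algebraic and differential relations among Riemann–Wirtinger integrals, regarded as functions of the exponential parameter. The curve may have any positive genus, and the curve, the marked points and the non-integral exponents are fixed arbitrarily. Once translation symmetries are removed, the only relations are the determinant formula and the twisted period relations. In particular, we obtain an analogue of Hölder's theorem. The main step is a classification of the convolution groups of rank one local systems on an elliptic curve.

## 1. Introduction

The beta function
$$B(a,b)=\int_0^1u^a(1-u)^b\frac{du}{u(1-u)}$$
is the simplest period of a twisted cohomology group. It satisfies contiguity relations, and the product $B(a,b)B(-a,-b)$ is elementary. The latter fact is the first example of the twisted period relations of Cho–Matsumoto [CM]. On the other hand, Hölder proved that the gamma function satisfies no algebraic differential equation. For hypergeometric integrals in genus zero, such questions can be studied by applying difference Galois theory to the contiguity relations (cf. [LS], [HS]).

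In genus one, the corresponding object is the Riemann–Wirtinger integral [Ma], [MW]
$$\int_\gamma e^{2\pi\sqrt{-1}c_0u}\,\vartheta_1(u-t_1)^{c_1}\cdots\vartheta_1(u-t_n)^{c_n}\,\frac{\vartheta_1(u-t_j-\lambda)}{\vartheta_1(u-t_j)}\,du,\tag{1.1}$$
where $c_1,\dots,c_n\notin\mathbb Z$ and $c_1+\dots+c_n=0$. Ghazouani–Pirio [GP] and Goto [Go] computed its intersection numbers, which make the twisted period relations explicit. Higher genus is treated in [Wa], [PRR].

These works construct relations. In this paper, we ask whether there are any others. We fix the curve and the points $t_j$, so monodromy is not available. Nor is there a contiguity relation that shifts $c_0$ alone.

Let $C$ be a compact Riemann surface of genus $g\ge1$, and $D\subset C$ a set of $n\ge2$ points. We set $M=C-D$ and $N=2g-2+n$. Let $\mathcal L$ be a rank one local system on $M$ with non-trivial monodromy around every point of $D$. We write $A=\mathbb C^g/\Lambda$ for the Jacobian, and $u$ for the multi-valued Abel–Jacobi map to $\mathbb C^g$. Bases of twisted cocycles and cycles give an $N\times N$ matrix of entire functions
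$$\Pi(z)=\Big(\int_{\gamma_j}e^{z\cdot u}\varphi_i\Big)_{i,j}\qquad(z\in\mathbb C^g).$$
In (1.1), we have $z=2\pi\sqrt{-1}c_0$. We consider relations over the field
$$K=\mathbb C\big(z,\ e^{z\cdot v}\ (v\in\mathbb C^g)\big).$$

We call $\mathcal L$ *primitive* if $g\ge2$, or if $g=1$ and no non-trivial translation preserves $D$ and the isomorphism class of $\mathcal L$. The general case reduces to the primitive one (Remark 5.1). We call $\mathcal L$ *self-dual* if $\iota^*\mathcal L\simeq\mathcal L^\vee$ for an involution $\iota$ of $(C,D)$ with $C/\iota\simeq\mathbb P^1$. We define a Lie algebra $\mathfrak s$ and a subspace $H\subset H^1(M;\mathbb C)$ as follows.

| $\mathcal L$ | $\mathfrak s$ | $H$ |
|---|---|---|
| not self-dual | $\mathfrak{sl}_N$ | $H^1(M;\mathbb C)$ |
| self-dual, $\iota$ fixes no point of $D$ | $\mathfrak{sp}_N$ | $\ker(\iota^*+1)$ |
| self-dual, $\iota$ fixes a point of $D$ | $\mathfrak{so}_N$ | $\ker(\iota^*+1)$ |

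We set $h=\dim H$. Multiplying the monodromy of $\mathcal L$ by $e^p$ ($p\in H$) deforms $\Pi(z)$ to a matrix $\Pi(z,p)$. For (1.1), the space $H^1(M;\mathbb C)$ consists of all variations of $c_0,\lambda,c_1,\dots,c_n$. In every case $H$ contains $H^1(C;\mathbb C)$, and hence the variations of $z$.

**Theorem 1.1.** *Suppose that $\mathcal L$ is primitive, and let $k\ge0$. We consider Taylor polynomials of order $k$ in $p$.*

1. *The coefficients of $\det\Pi(z,p)$ belong to $K$. If $\mathcal L$ is self-dual, we also have a twisted period relation $\Pi\,B_1\,{}^t\Pi=B_2$. Here $B_1,B_2$ are invertible and have coefficients in $K$. They are alternating for $\mathfrak{sp}_N$ and symmetric for $\mathfrak{so}_N$.*
2. *There are no further relations, in the sense that*
$$\operatorname{trdeg}_K K\big(\partial_p^a\Pi(z,0)\ :\ |a|\le k\big)=\binom{k+h}{h}\dim\mathfrak s.$$

For $g=1$, we call two local systems *equivalent* if one is obtained from the other by a translation, or by a reflection $u\mapsto b-u$ followed by taking the dual.

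**Theorem 1.2.** *Let $\mathcal L_1,\dots,\mathcal L_s$ be pairwise inequivalent primitive local systems on the same elliptic curve, possibly with different marked points. Then the corresponding fields in Theorem 1.1 (2) are algebraically independent over $K$.*

**Corollary 1.3.** *If $\mathcal L$ is primitive, then an integral $\int_\gamma e^{z\cdot u}\varphi$ which is not identically zero satisfies no algebraic differential equation in $z$ over $K$.*

We use the Tannakian theory of convolution, due to Gabber–Loeser [GL] for tori and Krämer–Weissauer [KW1] for abelian varieties (see also Katz [Ka]). It attaches to $\mathcal L$ a reductive group $G\subset GL_N$.

**Theorem 1.4.** *If $\mathcal L$ is primitive, then the derived Lie algebra of $G$ is $\mathfrak s$, and it is simple.*

For $g\ge2$, this follows from the known method of counting the summands of a convolution square [KW2], [FFK]. That count is not available for $g=1$, because the difference map $C\times C\to A$ has one-dimensional fibers. Instead, we show that the generic rank of a convolution is a Dynkin index, and compare it with the local monodromy at the origin.

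Generic ranks of convolutions were studied in [Kr2], and Adams operations were used for convolution groups in [Kr3]. Our final case analysis is of the kind found in the theory of almost commuting elements [BFM]. The passage from groups to periods follows the usual formulation of Grothendieck's period conjecture. The treatment of derivatives by jet groups follows the idea of parameterized Galois theory [HS]. Our results concern functions, and we make no claim about their special values.

Section 2 collects the facts that we need. Section 3 expresses transcendence degrees by convolution groups. Theorem 1.4 is proved in Section 4, and the other statements in Section 5. A computation with Dynkin indices is postponed to Section 6.

## 2. Preliminaries

### 2.1. Twisted homology and cohomology groups

By a twisted cocycle, we mean a holomorphic $\mathcal L$-valued $1$-form on $M$ with moderate growth along $D$. Polynomials in $z$ with such coefficients, modulo the image of $d+z\cdot du$, form a $\mathbb C[z]$-module of rank $N$.

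Let $\widetilde M\to M$ be the covering induced by $\mathbb C^g\to A$. The twisted cycles form the $\mathbb C[\Lambda]$-module $H_1(\widetilde M;\mathcal L^\vee)$, also of rank $N$. For $g=1$, it contains the regularized paths $\gamma_{1j},\gamma_{10},\gamma_{1\infty}$ of [MW], [Go]. To define $\Pi(z)$, we choose $N$ linearly independent elements in each module.

Let $R=\mathbb C[H]/\mathfrak m^{k+1}$, where $\mathfrak m$ is the ideal of the origin. Multiplying the monodromy by $e^p$ gives a local system $\mathcal L_R$ of free $R$-modules of rank one. Our cocycles and cycles lift to $\mathcal L_R$ and to its $R$-dual, because $M$ is affine and $H_0(\widetilde M;\mathcal L^\vee)=0$. The lifts define the Taylor polynomial of $\Pi(z,p)$. By Nakayama's lemma, the field generated over $K$ by its coefficients does not depend on any of these choices.

### 2.2. Convolution group

We write $*$ for the convolution of constructible complexes on $A$, and $\delta_b$ for the skyscraper sheaf at $b$. The unit is $\delta_0$, and the dual of $Q$ is $Q^\vee=(-1)^*\mathbb DQ$. Below, $L$ runs over the rank one local systems on $A$.

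**Fact 2.1** ([KW1], [Sc]).

1. *The convolution of semisimple perverse sheaves is a direct sum of shifted simple perverse sheaves. The functors $R\Gamma(A,-)$ and $-\otimes L$ are tensor functors.*
2. *Let $Q\neq0$ be perverse. The Euler characteristic of $Q\otimes L$ is independent of $L$. The cohomology $H^\bullet(A,Q\otimes L)$ is non-zero for some $L$, and is concentrated in degree $0$ for general $L$.*
3. *A simple perverse sheaf of Euler characteristic $1$ is some $\delta_b$.*

We call a simple perverse sheaf $Q$ *good* if $H^i(A,Q\otimes L)=0$ for all $i\ne0$ and all $L$. Let $\mathcal C$ be the category of perverse sheaves whose composition factors are good. By Fact 2.1, good sheaves have $H^0\ne0$, and the convolution of two good sheaves is a direct sum of good sheaves. Hence $\mathcal C$ is Tannakian with fiber functor $H^0(A,-)$.

Let $\mathcal G$ be its group, and $G(Q)$ the image of $\mathcal G$ in $GL(H^0(A,Q))$. We write $P_W$ for the sheaf corresponding to a representation $W$. The one-dimensional representations are the $\delta_b$. Since $\mathcal C$ is closed under extensions, we have
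$$H^1(\mathcal G,W)=\operatorname{Ext}^1(\delta_0,P_W),\qquad H^1(\mathcal G,\mathbb C)=0.$$

When $g=1$, let $r(W)$ be the generic rank of $P_W$. We define $d_b(W)$ by the condition that the stalk of $P_W$ at $b$ has Euler characteristic $d_b(W)-r(W)$. Then $\dim W=\sum_bd_b(W)$.

**Fact 2.2** ([Kr1, Theorem 1.7]). *Let $g=1$, and let $\Gamma\subset A$ be the subgroup generated by the singular points of $Q\in\mathcal C$. The group $S=\operatorname{Hom}(\Gamma,\mathbb C^*)$ embeds in $G(Q)$ so that the character $b\in\Gamma$ has multiplicity $d_b(W)$ in every representation $W$ of $G(Q)$.*

Note that $S$ is the product of a torus and a finite group generated by two elements.

**Lemma 2.3.** *Let $Q\in\mathcal C$ be semisimple, and $\mathfrak g=\operatorname{Lie}G(Q)$. For $\alpha\in H^1(A;\mathbb C)$, there is a class $\kappa(\alpha)\in H^1(\mathcal G,\mathfrak g)$ with the following property. For every representation $W$ of $G(Q)$, its image in $H^1(\mathcal G,\operatorname{End}W)=\operatorname{Ext}^1(P_W,P_W)$ is $\alpha\cdot\mathrm{id}$.*

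*Proof.* Let $L_\alpha$ be the rank one local system over $\mathbb C[\epsilon]$, $\epsilon^2=0$, with monodromy $1+\epsilon\alpha$. By the Künneth formula, $W\mapsto H^0(A,P_W\otimes L_\alpha)$ is a fiber functor over $\mathbb C[\epsilon]$. It corresponds to a torsor under the smooth group $G(Q)$, trivialized modulo $\epsilon$. The trivialization lifts, so $\mathcal G$ acts on this functor through $G(Q)(\mathbb C[\epsilon])=\mathfrak g\rtimes G(Q)$. The first component is the required cocycle. ∎

From now on, $P$ denotes the extension by zero of $\mathcal L[1]$ to $A$. The local monodromies are non-trivial, so it is also the derived direct image. As $M$ is affine, $P$ is good. We set
$$V=H^0(A,P),\quad G=G(P),\quad\mathfrak g=\operatorname{Lie}G,\quad\mathfrak g'=[\mathfrak g,\mathfrak g].$$
The representation $V$ is irreducible of dimension $N$, and
$$\operatorname{Ext}^1(P,P)=H^1(M;\mathbb C)\supset H^1(A;\mathbb C).\tag{2.1}$$

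## 3. Periods and the convolution group

Let $Q\in\mathcal C$, and let $\mathcal N$ be the regular holonomic $\mathcal D_A$-module with de Rham complex $Q$. Let $L_z$ be the local system defined by $d+z\cdot du$.

We let $z_i$ act on $\Gamma(A,\mathcal N)$ by $-\partial_i=-\partial/\partial u_i$. The complex $R\Gamma(A,\mathcal N)$ is a restriction of the Fourier–Mukai transform of $\mathcal N$. It is coherent over $\mathbb C[z]$, and its fiber at $z$ is $R\Gamma(A,Q\otimes L_z)$ (see [Sc]). Since $Q\in\mathcal C$, the module $\Gamma(A,\mathcal N)$ is projective with fibers $H^0(A,Q\otimes L_z)$.

Similarly, pulling back to $\mathbb C^g$, we obtain the projective $\mathbb C[\Lambda]$-module
$$Z(Q)=H^0_c(\mathbb C^g,\mathbb DQ)=\varinjlim_BH^0(B,Q)^*,$$
whose fibers are the dual spaces. Here $B$ runs over closed balls. By Cartan's Theorem B,
$$H^0(B,Q)=\Gamma(B,\mathcal N^{\rm an})\Big/\sum_i\partial_i\,\Gamma(B,\mathcal N^{\rm an}).$$
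The *period* of $m\in\Gamma(A,\mathcal N)$ and $\gamma\in Z(Q)$ is the function $z\mapsto\gamma(e^{z\cdot u}m)$. We set $K_0=\mathbb C(z,e^{z\cdot v}\ (v\in\Lambda))$, and write $K_0(Q)$ for the field generated over $K_0$ by the periods of $Q$.

For $Q=P$, the two modules are those of §2.1, and $K_0(P)$ is generated by the entries of $\Pi(z)$. The field $K_0(\delta_b)$ is generated by $e^{z\cdot v}$, where $v$ lifts $b$.

**Lemma 3.1.** *Periods are entire. If $\gamma(e^{z\cdot u}m)$ vanishes identically, then $\gamma$ restricts to zero on the subobject $Q'\subset Q$ corresponding to $\mathcal D_Am$.*

*Proof.* Choose $B$ on which $\gamma$ is defined, and generators $F_1,\dots,F_l$ of the annihilator of $m$ over $B$. Integration by parts shows that $f\mapsto fm$ induces an isomorphism
$$\mathcal O(B)\Big/\sum_jF_j^*\mathcal O(B)\simeq H^0(B,Q'),$$
where $F_j^*$ is the formal adjoint. This space is finite-dimensional. The image of a continuous linear map of DFS spaces is closed if it has finite codimension. Hence $f\mapsto\gamma(fm)$ is continuous on $\mathcal O(B)$, which gives the first claim. The second follows because the exponentials span a dense subspace of $\mathcal O(B)$. ∎

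**Proposition 3.2.** *We have $\operatorname{trdeg}_{K_0}K_0(Q)=\dim G(Q)$.*

*Proof.* Extending scalars to $K_0$, the modules $\Gamma(A,\mathcal N)$ and the duals of the modules $Z(Q)$ give two fiber functors on the Tannakian category generated by $Q$. Their tensor isomorphisms form a $G(Q)$-torsor $X$ over $K_0$. The ring $\mathcal O(X)$ is spanned by matrix coefficients $[Q_1,m,\gamma]$, subject to bilinearity and functoriality in $Q_1$ [De].

For each $z$, the period pairing is compatible with the Künneth isomorphisms. It therefore defines a homomorphism from $\mathcal O(X)$ to the meromorphic functions of $z$, whose image has fraction field $K_0(Q)$. It suffices to prove that this homomorphism is injective.

Take an element of the kernel and clear denominators. We can absorb polynomials in $z$ into the sections $m$, and exponentials into the cycles $\gamma$. By taking a direct sum, we may assume that the element is a single coefficient $[Q_1,m,\gamma]$. Functoriality and Lemma 3.1 give
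$$[Q_1,m,\gamma]=[Q_1',m,\gamma|_{Q_1'}]=0.\qquad∎$$

## 4. Convolution group of the Riemann–Wirtinger integral

### 4.1. Bilinear forms

Suppose that $\mathcal L$ is self-dual. The involution $\iota$ is induced by a reflection $u\mapsto b-u$ of $A$, so $P\simeq P^\vee*\delta_b$. Thus $V$ has a non-degenerate bilinear form with values in the character $\delta_b$.

**Lemma 4.1.** *Either no fixed point of $\iota$ lies in $D$ and this form is alternating, or all of them lie in $D$ and it is symmetric.*

*Proof.* The fiber of the addition map $C\times C\to A$ over $b$ is the graph of $\iota$. Hence the multiplicity space of $\delta_b$ in $P*P$ is $H^2_c(M;\mathcal L\otimes\iota^*\mathcal L)\simeq\mathbb C$. Exchanging the factors multiplies a flat generator of $\mathcal L\otimes\iota^*\mathcal L$ by a sign $\sigma$. Because of the two shifts, the commutativity constraint acts by $-\sigma$.

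Near any fixed point, take a coordinate $x$ with $\iota(x)=-x$ and a flat section $f$ of $\mathcal L$. The generator is $f(x)\otimes f(e^{\pi\sqrt{-1}}x)$. Thus $\sigma$ is the local monodromy of $\mathcal L$ at that point. ∎

### 4.2. The case $g\ge2$

The sheaf $P*P^\vee$ is the direct image of the simple sheaf $P\boxtimes\mathbb DP$ under the difference map. This map contracts the diagonal to $0$ and is finite over $A-\{0\}$. Its degree onto its image is one, unless $C$ is hyperelliptic. In that case the degree is two, with deck transformation $(x,y)\mapsto(\iota y,\iota x)$.

By Schur's lemma, $\delta_0$ occurs once in $P*P^\vee$. The remaining part is the intermediate extension of a local system of rank one or two. This local system is reducible only if $\mathcal L\boxtimes\mathcal L^\vee$ is invariant under the deck transformation, that is, only if $\mathcal L$ is self-dual.

Hence $\mathfrak{sl}(V)$ is irreducible under $G$ if $\mathcal L$ is not self-dual. Otherwise it has at most two constituents, which must be $\mathfrak s$ and its complement. In both cases, $\mathfrak s$ is irreducible and $\mathfrak g\subset\mathbb C\oplus\mathfrak s$.

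By Lemma 2.3 and (2.1), we have $H^1(\mathcal G,\mathfrak g)\ne0$. Thus $\mathfrak g$ is not contained in the scalars, and $\mathfrak g'=\mathfrak s$. In the orthogonal case, Lemma 4.1 gives $N\ge8$, so $\mathfrak s$ is always simple.

### 4.3. The case $g=1$

We assume that $\mathcal L$ is primitive. Equivalently, no $\delta_b$ with $b\ne0$ occurs in $\operatorname{End}V$.

**Lemma 4.2.** *The generic rank $r(W)$ depends only on the quadratic form $x\mapsto\operatorname{tr}_W(x^2)$ on $\mathfrak g$, and it depends on this form linearly.*

*Proof.* For general $w$, the stalk of $P_W*P_{W'}$ at $w$ is the cohomology of $P_W(u)\otimes P_{W'}(w-u)$. The two factors have disjoint singular sets. Taking Euler characteristics, we obtain
$$r(W\otimes W')=r(W)\dim W'+r(W')\dim W.\tag{4.1}$$

If $W=W'$, the commutativity constraint covers the involution $u\mapsto w-u$, which has four fixed points. The local trace at each of them is $-r(W)$. The cohomology lies in degree $-1$, so the Lefschetz formula gives
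$$r(\operatorname{Sym}^2W)-r(\wedge^2W)=4r(W).\tag{4.2}$$

Extend $r$ linearly to the ring $\mathcal O(G)^G$ of class functions. By (4.1), it is a derivation at the identity. By Luna's slice theorem [Lu], the exponential map identifies the completion of this ring at the identity with $\mathbb C[[\mathfrak g]]^G$. Thus $r$ is a continuous linear form on $\mathbb C[[\mathfrak g]]^G$.

Equation (4.2) says that $r(f(2x))=4r(f(x))$. Hence $r$ vanishes on all homogeneous components of degree different from two. ∎

**Corollary 4.3.** *The space $V$ is irreducible under $\mathfrak g$. The center of $\mathfrak g$ consists of scalars and does not contribute to $r$.*

*Proof.* The representation $(\operatorname{End}V)^{\mathfrak g}$ has generic rank zero, so its sheaf is a sum of skyscrapers. By primitivity and Schur's lemma, it is $\delta_0$. Thus $V$ is irreducible under $\mathfrak g$, and the center is scalar. Finally, $\det V$ is a skyscraper, so $r(\det V)=0$. ∎

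**Proposition 4.4.** *The group $G$ acts irreducibly on $\mathfrak g'$, and*
$$r(\mathfrak g')=2d_0(\mathfrak g')+2.\tag{4.3}$$
*Moreover, $r(W)$ is even for every constituent $W$ of $\operatorname{End}V$.*

*Proof.* Decompose $\mathfrak{sl}(V)$ into irreducible representations $W$, compatibly with the submodule $\mathfrak g'$. Then
$$Q:=P*P^\vee=\delta_0\oplus\bigoplus_WP_W.$$
Each $P_W$ is the intermediate extension of a non-zero local system. Consider its monodromy around $0$. Let $a_W$ be the number of Jordan blocks with eigenvalue $1$, and $e_W$ the number of those of size one. We have
$$d_0(W)=r(W)-a_W,\qquad r(W)\ge2a_W-e_W.\tag{4.4}$$

Let $i$ be the inclusion of $0$ in $A$. The natural morphism $i^*Q\to i^!Q[2]$ gives
$$\mu:H^{-1}(i^*Q)\longrightarrow H^1(i^!Q)=\operatorname{Ext}^1(\delta_0,Q).$$
On $P_W$, this is the map from the monodromy invariants to the coinvariants. So its source has dimension $a_W$, and its image $I_W\subset H^1(\mathcal G,W)$ has dimension $e_W$.

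On the other hand, base change gives
$$i^*Q=R\Gamma(A,P\otimes\mathbb DP)=R\Gamma_c(M;\mathbb C)[2],\qquad i^!Q=R\!\operatorname{Hom}(P,P)=R\Gamma(M;\mathbb C).$$
The map $\mu$ is induced by the corresponding morphism for the diagonal of $A\times A$, which is an isomorphism over $M$. Hence $\mu$ is the natural map $H^1_c(M;\mathbb C)\to H^1(M;\mathbb C)$, whose image is $H^1(A;\mathbb C)$. We obtain
$$\sum a_W=n+1,\qquad\sum e_W=2,\qquad\bigoplus I_W=H^1(A;\mathbb C).$$
By (4.1), we also have $\sum r(W)=2n$. Thus every inequality in (4.4) is an equality, and
$$r(W)=2d_0(W)+e_W.$$

It remains to determine $e_W$. By Lemma 2.3, the subspace $H^1(A;\mathbb C)$ lies in $H^1(\mathcal G,\mathfrak g)$. Hence $e_W=0$ unless $W\subset\mathfrak g'$.

Suppose that $W\subset\mathfrak g'$, and that the $W$-component of $\kappa(\alpha)$ vanishes. The other ideals of $\mathfrak g$ act trivially on the ideal $W$, so $\alpha\cdot\mathrm{id}=0$ in $\operatorname{Ext}^1(P_W,P_W)$. Restricting to the smooth locus and taking the trace gives $r(W)\alpha=0$ there, and so $\alpha=0$. Thus $H^1(A;\mathbb C)$ injects into $I_W$, and $e_W\ge2$.

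Since $\sum e_W=2$, there is exactly one such $W$, and it has $e_W=2$. ∎

By Proposition 4.4, $G$ permutes the simple factors of $\mathfrak g'$ transitively. Let $\operatorname{ind}W$ be the Dynkin index of the restriction of $W$ to one factor. Since $r(V)=1$, Lemma 4.2 and Corollary 4.3 give
$$r(W)=\frac{\operatorname{ind}W}{\operatorname{ind}V}.\tag{4.5}$$
In Section 6, we deduce the following from (4.3) and (4.5).

**Proposition 4.5.** *The Lie algebra $\mathfrak g'$ is $\mathfrak{sl}(V)$, $\mathfrak{sp}(V)$ or $\mathfrak{so}(V)$.*

*Proof of Theorem 1.4 for $g=1$.* If $\mathfrak g'$ is symplectic or orthogonal, then $G$ preserves a bilinear form up to a character $\delta_b$, so $\mathcal L$ is self-dual. Together with Lemma 4.1, this gives $\mathfrak g'=\mathfrak s$.

It remains to exclude $\mathfrak{so}_4$. In that case, Lemma 4.1 shows that, after a translation, $D=A[2]$ and all local monodromies are $-1$. Up to a twist by a local system on $A$, the system $\mathcal L$ is then generated by $\wp'(u)^{1/2}$. For a half-period $v$, the ratio $\wp'(u+v)/\wp'(u)$ is a constant multiple of $(\wp(u)-\wp(v))^{-2}$. This is a square, so $\mathcal L$ is not primitive. ∎

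## 5. Differential relations

*Proof of Theorem 1.1.* Let $P_R\in\mathcal C$ be the sheaf obtained from $\mathcal L_R$. The field $K_0(P_R)$ is generated by the Taylor coefficients in question. The group $G_k=G(P_R)$ acts $R$-linearly on $H^0(A,P_R)\simeq R^N$.

(1) All composition factors of the $N$-th exterior power over $R$ are equal to $\det V$, which is a skyscraper $\delta_{b'}$. The corresponding sheaf is supported at $b'$, so it is $\delta_{b'}\otimes R$.

If $\mathcal L$ is self-dual, the definition of $H$ gives $\iota^*\mathcal L_R\simeq\mathcal L_R^\vee$. Hence the form of §4.1 extends to a perfect $R$-bilinear form of the same sign with values in $\delta_b\otimes R$. This is the intersection form, transported by $\iota$. Taking the periods of these two tensors proves (1).

(2) By the above, $\operatorname{Lie}G_k\subset\mathbb C\oplus(\mathfrak s\otimes R)$. We filter this algebra by the powers of $\mathfrak m$. Its graded piece of degree zero contains $\mathfrak s$, by Theorem 1.4. For $k\ge1$, the piece of degree one is an $\mathfrak s$-submodule of $\mathfrak s\otimes H^*$. It therefore equals $\mathfrak s\otimes H'$ for a subspace $H'\subset H^*$.

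Suppose that $p\in H$ annihilates $H'$, and consider the corresponding specialization $R\to\mathbb C[\epsilon]$. The image of $G_k$ in $GL_N(\mathbb C[\epsilon])$ maps onto $G$. The kernel is unipotent with zero Lie algebra, so the image is reductive. Thus the resulting extension of $P$ by $P$ splits. Its class in (2.1) is $p$, and hence $p=0$.

We have shown that $H'=H^*$. Since $[\mathfrak s,\mathfrak s]=\mathfrak s$, taking brackets gives all the higher graded pieces. Hence the derived Lie algebra of $G_k$ is $\mathfrak s\otimes R$.

Let $\Delta$ be any finite sum of skyscrapers containing $\delta_{b'}$. The kernel of $G(P_R\oplus\Delta)\to G(\Delta)$ embeds in $G_k$, contains the commutator subgroup, and has determinant one. Its Lie algebra is therefore $\mathfrak s\otimes R$. By Proposition 3.2,
$$\operatorname{trdeg}_{K_0(\Delta)}K_0(P_R\oplus\Delta)=\dim\mathfrak s\cdot\dim R.$$
Since $K$ is the union of the fields $K_0(\Delta)$, this proves (2). ∎

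*Proof of Corollary 1.3.* We may take the integral as an entry of $\Pi$, and choose the deformation so that $g$ coordinates of $p$ act by translating $z$.

Over $\overline K$, the relations in Theorem 1.1 (1) define a translate of the jet group of $SL_N$, $Sp_N$ or $O_N$. By (2), the Taylor polynomial of $\Pi$ is a generic point of a component. A non-zero matrix coefficient is non-constant on every component of these groups. It is therefore generically a submersion, and induces a dominant map on jets. Hence all derivatives of the entry are algebraically independent over $K$. ∎

*Proof of Theorem 1.2.* Let $P_i,V_i,\mathfrak s_i,R_i$ correspond to $\mathcal L_i$. We first show that the derived Lie algebra of $G(\bigoplus P_i)$ is $\bigoplus\mathfrak s_i$.

If not, Goursat's lemma gives $i\ne j$ such that the derived Lie algebra $\mathfrak t$ of $G(P_i\oplus P_j)$ maps isomorphically to both $\mathfrak s_i$ and $\mathfrak s_j$. Applying (4.5) to the sheaf $P_{\mathfrak t}$, we see that $V_i$ and $V_j$ have the same index. By Theorem 1.4, there are two possibilities.

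- As a $\mathfrak t$-module, $V_j$ is $V_i$ or $V_i^\vee$. The line of intertwiners is then a character $\delta_b$. So $\mathcal L_i$ and $\mathcal L_j$ are equivalent, contrary to the assumption.
- We have $\mathfrak t=\mathfrak{so}_8$, and $V_i,V_j$ are distinct representations of dimension $8$. The group preserves both, so it acts on $\mathfrak t$ by inner automorphisms and lies in $(\mathbb C^*)^2\cdot Spin_8$. Lemma 6.1 below gives $d_0(\mathfrak t)\ge4$. But (4.3) and (4.5) give $r(\mathfrak t)=6$ and $d_0(\mathfrak t)=2$, a contradiction.

Now let $\mathfrak d$ be the derived Lie algebra for the sum of the deformed sheaves. It surjects onto $\bigoplus\mathfrak s_i$, and onto each $\mathfrak s_i\otimes R_i$. The $i$-th factor of a Levi subalgebra of $\mathfrak d$ has zero projection to $\mathfrak s_j\otimes R_j$ for $j\ne i$, since this projection lies in a nilpotent ideal. Its brackets with $\mathfrak d$ therefore span $\mathfrak s_i\otimes R_i$. Thus $\mathfrak d=\bigoplus\mathfrak s_i\otimes R_i$, and the transcendence degrees add up, as in the proof of Theorem 1.1. ∎

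**Remark 5.1.** Suppose that $g=1$ and $\mathcal L$ is invariant under a translation of prime order. Then it is the pull-back of a local system $\mathcal L'$ on the quotient curve. Decomposing the integrands into eigenfunctions of the translation, we see that the integrals of $\mathcal L$ generate the same field as those of finitely many twists of $\mathcal L'$. The number of marked points decreases, so repeating this leads to primitive local systems on one isogenous curve. Theorem 1.2 applies to representatives of their equivalence classes.

## 6. Computation of Dynkin indices

We prove Proposition 4.5. Let $S\subset G$ be as in Fact 2.2, and set
$$d=d_0(\mathfrak g')=\dim(\mathfrak g')^S.$$

**Lemma 6.1.** *If $S$ lies in a connected reductive group with simply connected derived group, then it lies in a maximal torus of that group.*

*Proof.* Write $S=S^\circ\times\langle s_1,s_2\rangle$. The centralizer of $S^\circ$ again has simply connected derived group. By Steinberg's theorem [St], the centralizer of $s_1$ in it is connected. A maximal torus of the latter group containing $s_2$ contains $S$. ∎

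Write $\mathfrak g'=\mathfrak t^m$ with $\mathfrak t$ simple, and $V=V_1^{\boxtimes m}$. We normalize indices so that the adjoint representation has index $2h^\vee$, where $h^\vee$ is the dual Coxeter number. Then (4.3) and (4.5) become
$$h^\vee=(d+1)\,(\operatorname{ind}V_1)\,(\dim V_1)^{m-1}.\tag{6.1}$$
The non-trivial irreducible representations of index less than $2h^\vee$ are listed in [AVE]. Up to automorphisms, they are among the following.

| $\mathfrak t$ | $h^\vee$ | representations and their indices |
|---|---|---|
| $\mathfrak{sl}_l$ | $l$ | $\mathbb C^l$: $1$; $\ \wedge^2$: $l-2$; $\ \operatorname{Sym}^2$: $l+2$; $\ \wedge^3$ ($l=6,7,8$): $6,10,15$ |
| $\mathfrak{so}_l$ ($l\ge7$) | $l-2$ | $\mathbb C^l$: $2$; (half-)spin ($l=7,\dots,14$): $2,2,4,4,8,8,16,16$ |
| $\mathfrak{sp}_{2l}$ ($l\ge2$) | $l+1$ | $\mathbb C^{2l}$: $1$; $\ \wedge^2_0$: $2l-2$; $\ \wedge^3_0$ ($l=3$): $5$ |
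| $G_2,F_4,E_6,E_7$ | $4,9,12,18$ | dimensions $7,26,27,56$: $\ 2,6,6,12$ |

### 6.1. The case $m\ge2$

In the table, $h^\vee\le\dim V_1$, with equality only for the standard representation of $\mathfrak{sl}_l$. Hence (6.1) forces $m=2$, $V=\mathbb C^l\otimes\mathbb C^l$ and $d=0$.

Since $d=0$, the torus $S^\circ$ consists of scalars. Let $S_0\subset S$ be the subgroup preserving each factor. The skyscraper corresponding to the permutation of the factors is a non-trivial character of $S$, so $S_0$ has index two.

The group $S_0$ has no non-zero fixed vector in the first $\mathfrak{sl}_l$. Thus it acts on $\mathbb C^l$ by an irreducible projective representation. Modulo $S^\circ$, it has two generators, and their commutator on $\mathbb C^l$ is a primitive $l$-th root of unity $\zeta$.

Conjugating by an element of $S-S_0$ shows that the commutator on the second factor is also $\zeta$. As $S$ is commutative, $\zeta^2=1$. Therefore $l=2$ and $\mathfrak g'=\mathfrak{so}(V)$.

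### 6.2. The case $m=1$

By (6.1), the index of $V$ divides $h^\vee$. Apart from representations whose image is $\mathfrak{sl}(V)$, $\mathfrak{sp}(V)$ or $\mathfrak{so}(V)$, the table leaves five possibilities.

| $(\mathfrak t,\dim V)$ | $(G_2,7)$ | $(\mathfrak{so}_{10},16)$ | $(E_6,27)$ | $(\mathfrak{sp}_6,14)$ | $(\mathfrak{sl}_6,20)$ |
|---|---|---|---|---|---|
| $d$ | $1$ | $1$ | $1$ | $0$ | $0$ |

In the first three cases, no outer automorphism preserves $V$. So $G$ lies in the product of the scalars and the simply connected group. Lemma 6.1 gives $d\ge\operatorname{rank}\mathfrak t\ge2$, a contradiction.

In the fourth case, $V=\wedge^2_0\mathbb C^6$, and $\operatorname{End}V$ has a constituent $W$ isomorphic to $V$ as a $\mathfrak t$-module. By (4.5), $r(W)=1$. This contradicts the parity statement in Proposition 4.4.

In the last case, $V=\wedge^3\mathbb C^6$. Since $d=0$, the image of $S$ in $\operatorname{Aut}(\mathfrak{sl}_6)$ is finite and generated by two elements $s_1,s_2$. We may assume that $s_1$ is inner.

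An automorphism of finite order of a non-zero semisimple Lie algebra has a non-zero fixed vector. Hence the fixed algebra of $s_1$ is abelian, and $s_1$ is conjugation by $\operatorname{diag}(x_1,\dots,x_6)$ with distinct $x_i$. The element $s_2$ acts on the diagonal subalgebra by $\pm w$, where $w\in\mathfrak S_6$, and it has no non-zero fixed vector there.

- If it acts by $-w$, then all cycles of $w$ have odd length. Commutation with $s_1$ gives $x_ix_{w(i)}=\zeta$ for a constant $\zeta$. Going around each cycle gives $x_i^2=\zeta$ for all $i$, which is impossible for six distinct numbers.
- If it acts by $w$, then $s_2$ is inner and $w$ is a $6$-cycle. Commutation gives $x_{w(i)}=\zeta x_i$, where $\zeta$ is a primitive sixth root of unity. The lifts of $s_1,s_2$ then have commutator $\zeta^3=-1$ on $V$, contrary to the commutativity of $S$.

This proves Proposition 4.5. ∎
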